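\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Mnu}{{\cal M}_\nu}
\newcommand{\mb}{\overline{m}}
\newcommand{\mt}{\tilde m}
\newcommand{\meV}{\,{\rm meV}}
\newcommand{\GeV}{\,{\rm GeV}}

\begin{document}

\begin{center}
{\large\bf A Sharp Bound on Partially Degenerate Leptogenesis\\[3pt]
and its Observable Consequences}\\[14pt]
Claude. Autonomous unpublished manuscript\\[20pt]
{\bf Abstract}
\end{center}

\noindent
Ellis, Raidal and Yanagida found numerically that two nearly degenerate
singlet neutrinos of mass $M\lesssim10^8$~GeV can generate the baryon
asymmetry in a supersymmetric seesaw model with suppressed $\mu\to e\gamma$
and potentially observable $\tau\to\mu\gamma$. Their texture has
$\theta_{13}=0$. We keep only the one Yukawa zero responsible for this
signature, and bound the solutions of the three-flavour Boltzmann equations
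analytically, allowing arbitrary cancellations in the seesaw formula. At
leading order in the relative mass splitting $\delta$, leptogenesis requires
$\delta\sin^2\beta\le2.1\times10^{-3}\,(M/10^8\GeV)\,(m_\beta^2/m_{ee})/{\rm meV}$,
where $m_\beta$ and $m_{ee}$ are the masses measured in single and
neutrinoless double $\beta$ decay. This holds for any light spectrum if the
heaviest singlet has comparable $\mu$ and $\tau$ couplings. If the lightest
neutrino is massless, that condition is automatic, and the bound is optimal
for thermal initial abundances. The splitting can then be larger than in the
original texture, or the singlets lighter, by a factor $2.4$--$5.9$ for
normal and $5.7$--$15$ for inverted ordering.

\bigskip\bigskip

All three leptonic mixing angles are now measured, and the smallest of them,
$\sin^2\theta_{13}\simeq0.022$, is far from zero~\cite{nufit}. Meanwhile, the
limit $Br(\mu\to e\gamma)<1.5\times10^{-13}$~\cite{meg} has become more than
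five orders of magnitude stronger than that on
$Br(\tau\to\mu\gamma)$~\cite{belle}. These data call for a new look at models
that connect low-scale leptogenesis with lepton-flavour violation (LFV) in
$\tau$ decays.

We consider the supersymmetric seesaw model~\cite{seesaw} with three
singlets,
\begin{equation}
W=N^c_i\,Y_{i\alpha}L_\alpha H_2-y_\alpha E^c_\alpha L_\alpha H_1
+\tfrac12M_iN^c_iN^c_i+\mu H_2H_1 ,
\end{equation}
written in terms of the singlet and charged-lepton mass eigenstates. Each
singlet defines a complex vector $a_i$ with components $\alpha=e,\mu,\tau$,
and the light-neutrino mass matrix is
\begin{equation}
\Mnu=\sum_{i=1}^3a_ia_i^T,\qquad
a_{i\alpha}\equiv\frac{v_uY_{i\alpha}}{\sqrt{M_i}},\qquad
\mt_i\equiv|a_i|^2 ,
\label{seesaw}
\end{equation}
where $v_u=174\sin\beta$~GeV and $U^T\Mnu U={\rm diag}(m_1,m_2,m_3)$. The
heavy spectrum is partially degenerate:
\begin{equation}
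M\equiv M_1,\qquad \delta\equiv M_2/M_1-1\ll1,\qquad M_3\gg M .
\end{equation}

Ellis, Raidal and Yanagida~\cite{ery} studied this spectrum with a texture in
which $Y$ mixes only the first two generations and the charged leptons mix
only the last two. Scanning over the solutions of the one-flavour Boltzmann
equations, they found that leptogenesis~\cite{fy} works for
$M\lesssim10^8$~GeV with $\delta$ up to a few percent, and that
$\tau\to\mu\gamma$ may be observable while $\mu\to e\gamma$ is not. However,
their texture gives $\theta_{13}=0$, and lepton flavours are now known to be
washed out separately at these temperatures~\cite{flavour}. Moreover, a scan
cannot establish the largest splitting that is possible.

In this Letter we replace the texture by just one of its consequences,
\begin{equation}
Y_{3e}=0 .
\label{zero}
\end{equation}
We show that this condition limits the baryon asymmetry, even if the terms in
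(\ref{seesaw}) cancel to arbitrary accuracy. The limit depends on the Yukawa
couplings only through one ratio of low-energy observables. For a massless
lightest neutrino we construct couplings that approach it arbitrarily
closely, which determines the boundary of the allowed region in the
$(M,\delta)$ plane.

Condition (\ref{zero}) removes one complex number from the 18 parameters of
the general model. The 16 that remain, as against 12 in~\cite{ery},
accommodate the measured $\theta_{13}$ and arbitrary low-energy phases. The
zero is protected by electron number, which is then broken only by the
couplings of the light pair~\cite{is}.

Three kinds of observables enter our analysis. The first is the CP asymmetry
in the decay of $N_i$ into the flavour $\alpha$~\cite{crv},
\begin{align}
\epsilon_{i\alpha}=\frac{1}{8\pi(YY^\dagger)_{ii}}\sum_{j\ne i}\bigg\{&
{\rm Im}\big[Y_{i\alpha}Y^*_{j\alpha}(YY^\dagger)_{ij}\big]\sqrt{x}
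\Big[\frac{2}{1-x}-\ln\Big(1+\frac1x\Big)\Big]\nonumber\\
&+{\rm Im}\big[Y_{i\alpha}Y^*_{j\alpha}(YY^\dagger)_{ji}\big]\frac{2}{1-x}
\bigg\},
\end{align}
where $x=M_j^2/M_i^2$ and the widths are assumed to be much smaller than
$M_2-M_1$. We work at leading order in $\delta$, where for $i=1,2$
\begin{equation}
\epsilon_{i\alpha}=-\frac{M}{8\pi v_u^2\,\delta}\;
\frac{2\,{\rm Re}(a_2^\dagger a_1)\,{\rm Im}(a_{1\alpha}a_{2\alpha}^*)}{\mt_i}.
\label{eps}
\end{equation}

The second kind consists of the LFV rates. For universal soft terms, the
leading-logarithmic slepton mixing is proportional to~\cite{bm}
$H_{\alpha\beta}=\sum_iY^*_{i\alpha}Y_{i\beta}\ln(M_{GUT}/M_i)$. When $N_3$
dominates this sum,
\begin{equation}
\frac{Br(\mu\to e\gamma)}{Br(\tau\to\mu\gamma)}\simeq
\frac{1}{0.174}\left|\frac{H_{e\mu}}{H_{\mu\tau}}\right|^2\simeq
\frac{1}{0.174}\left|\frac{Y_{3e}}{Y_{3\tau}}\right|^2 .
\label{ratio}
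\end{equation}
A signal with $Br(\tau\to\mu\gamma)\gtrsim10^{-9}$ would therefore imply
$|Y_{3e}/Y_{3\tau}|\lesssim5\times10^{-3}$, so that (\ref{zero}) would have
to hold to good accuracy\footnote{Such special points were identified
in~\cite{ceprt}, and the sensitivity of (\ref{ratio}) to $\theta_{13}$ is
well known~\cite{aaht}. Generating $\theta_{13}$ in the texture of~\cite{ery}
by a further charged-lepton rotation gives $Y_{3\alpha}\propto U^*_{\alpha3}$,
and hence $Br(\tau\to\mu\gamma)<10^{-12}$.}.

The third kind comprises the light-neutrino parameters, in particular the
effective masses in $\beta$ and $\beta\beta_{0\nu}$ decay. Denoting by $r$
the electron column of $\Mnu$, these are
\begin{equation}
m_\beta^2=\sum_i|U_{ei}|^2m_i^2=|r|^2,\qquad
m_{ee}=\Big|\sum_iU_{ei}^2m_i\Big|=|r_e| .
\end{equation}
We shall use the corresponding quantities for the part
$P\equiv a_1a_1^T+a_2a_2^T$ of $\Mnu$ that is due to the light pair, together
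with a measure $n$ of the $\mu$--$\tau$ mixing of $N_3$:
\begin{equation}
b^2\equiv\sum_\alpha|P_{\alpha e}|^2,\qquad p\equiv|P_{ee}|,\qquad
\mb\equiv\frac{b^2}{p},\qquad
n\equiv\frac{\min(|a_{3\mu}|,|a_{3\tau}|)}{|a_3|}.
\label{bp}
\end{equation}
Clearly $p\le b\le\mb$. When (\ref{zero}) holds, $b=m_\beta$ and $p=m_{ee}$.
If $a_3=0$, its direction may be chosen freely in what follows.

Our aim is to find how small $M/\delta$ can be. Gravitino
production~\cite{gravitino} favours reheating temperatures below about
$10^8$~GeV, which conflicts with the Davidson--Ibarra bound~\cite{di} for
hierarchical singlets, and near-degeneracy~\cite{res} is a standard way out.
Its effect on the bound has been calculated for particular forms of the
Casas--Ibarra matrix~\cite{ci} in~\cite{bd06}. For general couplings, however,
cancellations between $N_2$ and $N_3$ in (\ref{seesaw}) enhance both the
total~\cite{hambye,rst} and the flavoured~\cite{bd08} asymmetries, limited
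only by perturbativity. Current lower bounds on $M$ with three singlets
accordingly depend on how much fine-tuning is
tolerated~\cite{bd08,tuning}. Recent analytic bounds concern the CP asymmetry
alone, either for two hierarchical singlets~\cite{dutta} or at a fixed ratio
of width to splitting~\cite{spalding}. The closest precursor of our argument
is a remark by Raidal, Strumia and Turzy\'nski~\cite{rst}: their limit
$\mt_1\to0$, $\mt_{2,3}\to\infty$ is incompatible with $Y_{3e}=0$, given the
oscillation data. We extend this remark to an inequality valid for all
$\mt_i$, and combine it with bounds on the flavoured washout.

We include decays and inverse decays of the singlet neutrinos and sneutrinos,
as in~\cite{ery}, but follow the three flavours separately. From now on,
light masses and the $\mt_i$ are expressed, unless units are shown, in terms
of the equilibrium mass
\begin{equation}
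m_*=\frac{4\pi v_u^2}{M_{Pl}}\sqrt{\frac{4\pi^3g_*}{45}}
\simeq0.783\,\sin^2\beta\meV,\qquad g_*=228.75 .
\end{equation}
With $z=M/T$, the singlet abundances ${\cal N}_i$ and the asymmetries
$\Delta_\alpha$ in $L_\alpha-B/3$ obey~\cite{flavour,bd08}
\begin{equation}
\frac{d{\cal N}_i}{dz}=-\mt_iD\,({\cal N}_i-f),\qquad
\frac{d\Delta_\alpha}{dz}=-\sum_{i=1,2}\epsilon_{i\alpha}\frac{d{\cal N}_i}{dz}
-\tfrac12K_\alpha Df\,\Delta_\alpha .
\label{boltz}
\end{equation}
Here $K_\alpha\equiv|a_{1\alpha}|^2+|a_{2\alpha}|^2$, while
$f=z^2{\cal K}_2(z)/2$ and $D=z{\cal K}_1(z)/{\cal K}_2(z)$ are given by
modified Bessel functions, so that $f(0)=1$, $f'=-Df/z$ and $D\le z$. The
evolution starts at any $z_0\ge0$, with $\Delta_\alpha=0$ and
$0\le{\cal N}_i\le f$. All our statements about the asymmetry refer to
(\ref{eps}) and (\ref{boltz})\footnote{Thus we omit scatterings, thermal
corrections and the running of $\Mnu$, and we set the spectator matrix to
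unity, as in~\cite{bd08}. The one-flavour equations of~\cite{ery} correspond
to $K_\alpha\to\mt_1+\mt_2$ in (\ref{boltz}). This only increases the washout,
and the derivation below applies to them too.}. The usual integral
solution~\cite{bdp} involves the efficiencies
\begin{equation}
\kappa_{i\alpha}=-\int_{z_0}^\infty dz\,\frac{d{\cal N}_i}{dz}\,
e^{-K_\alpha w(z)},\qquad
w(z)\equiv\frac14\int_z^\infty dy\,y^3{\cal K}_1(y),
\label{kappa}
\end{equation}
in terms of which the baryon-to-entropy ratio is
\begin{gather}
|Y_B|=\frac{8}{23}\,\frac{90}{\pi^4g_*}\,
\frac{M\,m_*}{8\pi v_u^2\,\delta}\,|F|,
\label{YB}\\
F\equiv2\,{\rm Re}(a_2^\dagger a_1)\sum_\alpha{\rm Im}(a_{1\alpha}a^*_{2\alpha})
\left(\frac{\kappa_{1\alpha}}{\mt_1}+\frac{\kappa_{2\alpha}}{\mt_2}\right).
\label{F}
\end{gather}

As inputs we take $Y_B=8.7\times10^{-11}$ and the rounded
values~\cite{nufit} $\Delta m^2_{21}=7.5\times10^{-5}$~eV$^2$,
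$m_{\max}^2-m_{\min}^2=2.5\times10^{-3}$~eV$^2$, $\sin^2\theta_{12}=0.31$,
$\sin^2\theta_{13}=0.022$ and $0.4\le\sin^2\theta_{23}\le0.6$. The lightest
mass $m_{\min}$, the mass ordering and all the phases are free. Our main
result is the following.

\medskip\noindent
{\it If $Y_{3e}=0$ and $n\ge0.45$, then for all values of the other Yukawa
couplings}
\begin{equation}
|F|\;\le\;\frac{m_\beta^2}{m_{ee}} .
\label{main}
\end{equation}
{\it If $m_{\min}=0$, the condition on $n$ follows from $Y_{3e}=0$. In that
case, for thermal initial abundances at $z_0=0$, the right-hand side is the
supremum of both $F$ and $-F$, for every choice of the low-energy phases.}
\medskip

The derivation uses a bound on the efficiencies and two algebraic
inequalities, which we then apply to weak and to strong washout in turn. None
of these steps assumes (\ref{zero}), which enters only when we insert the
data.

We begin with the {\it efficiencies}. Integrating (\ref{kappa}) by parts
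gives
\begin{equation}
\kappa_{i\alpha}={\cal N}_i(z_0)\,e^{-K_\alpha w(z_0)}
+\int_{z_0}^\infty{\cal N}_i\;d\big(e^{-K_\alpha w}\big)
\equiv\langle{\cal N}_i\rangle .
\label{avg}
\end{equation}
This is an average over a probability distribution in $z$, for which
${\rm Prob}(w>y)\le e^{-K_\alpha y}$. Furthermore,
$0\le{\cal N}_i\le{\cal N}^{\rm th}(z;\mt_i)$, where
\begin{equation}
{\cal N}^{\rm th}(z;\mt)=f(z)+\int_0^zdy\,|f'(y)|
\exp\Big(-\mt\int_y^zD\Big)
\end{equation}
is the solution that starts in equilibrium at $z=0$. It is a decreasing and
convex function of $\mt$, and equals 1 at $\mt=0$. It therefore suffices to
bound it at $\mt=1$, where we claim that
\begin{equation}
{\cal N}^{\rm th}(z;1)\le\min\big(1,\tfrac65w(z)\big).
\label{Nw}
\end{equation}
To see this, note that $2w/f$ is the mean value of $y$ on $y>z$ with the
weight $y^2{\cal K}_1(y)$. The function $ye^y{\cal K}_1(y)$ is increasing,
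because $(y{\cal K}_1)'=-y{\cal K}_0>-y{\cal K}_1$. The mean thus exceeds
that for the weight $ye^{-y}$, which is $z+1+1/(z+1)$. Hence $w\ge5f/3$ for
$z\ge2$. Since $f(2)=0.5075>1/2$, we have $w\ge w(2)>5/6$ for $z\le2$, which
proves (\ref{Nw}) there. For $z\ge2$ the function $2f$ starts above 1 and
satisfies $(2f)'=-2Df/z\ge-D(2f-f)$. It therefore stays above the solution of
(\ref{boltz}), and ${\cal N}^{\rm th}(z;1)\le2f\le6w/5$.

The average of the right-hand side of (\ref{Nw}) is
$\int_0^1dy\,{\rm Prob}(w>5y/6)$, which is at most
\begin{equation}
k_\alpha\equiv k(K_\alpha),\qquad k(K)\equiv\frac{1-e^{-5K/6}}{5K/6}.
\end{equation}
Monotonicity and convexity in $\mt$ now give
\begin{equation}
0\le\kappa_{i\alpha}\le
\begin{cases}
k_\alpha, & \mt_i\ge1,\\
1-\mt_i+\mt_i\,k_\alpha, & \mt_i\le1 .
\end{cases}
\label{eff}
\end{equation}
The function $k$ is decreasing and satisfies\footnote{The maximum of
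$(1-e^{-y})^2/y$ lies at the root $y>5/4$ of $e^y=1+2y$, where it equals
$4y/(1+2y)^2<20/49$. Hence $Kk^2<24/49$.}
\begin{equation}
k\le1,\qquad Kk\le\tfrac65,\qquad Kk^2\le\tfrac12 .
\label{k}
\end{equation}

Next we bound the {\it CP-violating factor}. Exchanging $a_1$ and $a_2$ only
reverses the sign of $F$, so we may assume that
$0<s\equiv\mt_1\le t\equiv\mt_2$. Let $\lambda$ be the real diagonal matrix
with entries $\lambda_\alpha=\kappa_{1\alpha}+(s/t)\kappa_{2\alpha}$, and
regard flavour space as a real vector space with the scalar product
$(u,u')={\rm Re}\,u^\dagger u'$. Then
\begin{equation}
F=\frac2s\,(a_1,a_2)\,(a_1,i\lambda a_2).
\end{equation}
The vectors $a_2$ and $i\lambda a_2$ are orthogonal in this space. The
components $c_1,c_2$ of $a_1$ along their directions thus obey
$2|c_1c_2|\le c_1^2+c_2^2\le s$, and
\begin{equation}
|F|\le\sqrt t\;|\lambda a_2| .
\label{cp}
\end{equation}
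The same argument bounds any part of the flavour sum in (\ref{F}), if the
other $\lambda_\alpha$ are set to zero.

The second algebraic inequality relates the {\it washout parameters} to the
electron column of $P$:
\begin{equation}
t\,(p-s)\le b^2 .
\label{kin}
\end{equation}
We need only consider $p>s$. Write the Takagi decomposition
$P=\sigma_1u_1u_1^T+\sigma_2u_2u_2^T$, with orthonormal $u_j$ and
$0\le\sigma_1\le\sigma_2$. The matrix $P$ differs from the rank-one matrix
$a_2a_2^T$ by a matrix of operator norm $s$, so that $\sigma_1\le s$ and
$t\le\sigma_2+s$. Setting $x=|u_{2e}|^2$, we have $p\le(1-x)s+x\sigma_2$ and
$b^2\ge x\sigma_2^2$. Therefore
$t(p-s)\le(\sigma_2+s)\,x\,(\sigma_2-s)\le b^2$, as claimed. The remark
of~\cite{rst} quoted above is the limit $s\to0$, $t\to\infty$, in which
(\ref{kin}) and (\ref{zero}) force $m_{ee}=0$.

Consider now {\it weak washout}, $s<1$. From (\ref{eff}) we have
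$\lambda_\alpha\le1-s+sk_\alpha+s/t$, and from (\ref{k}) we have
$\sum_\alpha k_\alpha^2|a_{2\alpha}|^2\le3/2$. Applying the triangle
inequality to (\ref{cp}),
\begin{equation}
|F|\le(1-s)\,t+s\Big(\sqrt{3t/2}+1\Big).
\label{weak}
\end{equation}
Suppose that
\begin{equation}
\frac1p+\sqrt{\frac{3}{2\mb}}+\frac1{\mb}\le1 .
\label{cond}
\end{equation}
If $t\le\mb$, the right-hand side of (\ref{weak}) is a weighted mean of two
numbers that do not exceed $\mb$. If $t>\mb$, condition (\ref{cond}) gives
$\sqrt{3t/2}+1\le t(1-1/p)$, and then $|F|\le t(p-s)/p\le\mb$ by (\ref{kin}).
In both cases $|F|\le\mb$. Increasing $s$ permits a larger CP asymmetry, but
the gain is outweighed by the loss of efficiency.

We turn to {\it strong washout}, $s\ge1$, where
$\lambda_\alpha\le(1+s/t)k_\alpha$. If $t\le20s$, we insert
$|a_2^\dagger a_1|\le\sqrt{st}$ and $2|a_{1\alpha}a_{2\alpha}|\le K_\alpha$
into (\ref{F}), and obtain from (\ref{k})
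\begin{equation}
|F|\le\frac{18}{5}\left(\sqrt{\frac ts}+\sqrt{\frac st}\,\right)<17 .
\label{mild}
\end{equation}
The remaining region, $t>20s$, contains the finely tuned couplings, since
(\ref{kin}) does not restrict $t$ when $s\ge p$. We must exclude the
possibility that one flavour has a large CP asymmetry and little washout.
Define $g_\alpha\equiv k_\alpha\sqrt t\,|a_{2\alpha}|$. For $g_\alpha\ne0$,
(\ref{k}) implies
\begin{equation}
\frac1t\le\frac{1}{2g_\alpha^2},\qquad
\frac{|a_{2\alpha}|}{\sqrt t}\le\frac{6}{5g_\alpha}.
\label{g}
\end{equation}
The electron term $F_e$ in (\ref{F}) is bounded by $\frac{21}{20}g_e$
according to (\ref{cp}), and by $\frac{21}{20}\,2g_e|a_{1e}|/\sqrt s$
according to (\ref{F}) itself. The electron column of $P$ is
$a_{1e}a_1+a_{2e}a_2$, so that $\sqrt t\,|a_{2e}|\le b+\sqrt s\,|a_{1e}|$.
Using also $K_e\ge p$, we find
\begin{equation}
|F_e|\le\frac{21}{20}\,k_e\big(b+\sqrt s\,|a_{1e}|\big)
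\min\Big(1,\frac{2|a_{1e}|}{\sqrt s}\Big)
\le\frac{21}{20}\Big(b\,k(p)+\frac{12}{5}\Big).
\label{Fe}
\end{equation}

The other two flavours are controlled by the fact that a large $a_2$ must be
nearly parallel to $a_3$. Let $\Pi$ project onto the complex orthogonal
complement of $a_3$. Then $(\Pi a_2)a_2^T=\Pi\Mnu-(\Pi a_1)a_1^T$, and the
angle $\vartheta$ between the complex lines of $a_2$ and $a_3$ obeys
$\sin\vartheta=|\Pi a_2|/\sqrt t\le(m_{\max}+s)/t$. Resolving $a_3/|a_3|$
along and orthogonal to $a_2$ gives $n\le|a_{2\alpha}|/\sqrt t+\sin\vartheta$
for $\alpha=\mu,\tau$. Assume that $n'\equiv n-1/20$ is positive. Then
(\ref{g}) yields $n'g_\alpha^2\le\frac65g_\alpha+\frac12m_{\max}$, and since
$\frac65g_\alpha\le\frac14n'g_\alpha^2+36/(25n')$,
\begin{equation}
g_\alpha^2\le\frac{2m_{\max}}{3n'}+\frac{2}{n'^2},\qquad\alpha=\mu,\tau .
\label{g1}
\end{equation}
Let $\gamma$ be whichever of $\mu,\tau$ has the larger $|a_{2\gamma}|$.
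Because $|a_{2e}|^2\le p+s$, we have $t\le p+s+2|a_{2\gamma}|^2$. Dividing by
$t$ and using (\ref{g}) again,
\begin{equation}
g_\gamma^2\le\frac{20}{19}\Big(\frac p2+\frac{72}{25}\Big)\le\frac{2p}{3}+4 .
\label{g2}
\end{equation}
By (\ref{cp}), the $\mu$ and $\tau$ terms together contribute at most
$\frac{21}{20}(g_\mu^2+g_\tau^2)^{1/2}$. We use (\ref{g2}) for one of them
and (\ref{g1}) for the other, and conclude that for all $s\ge1$
\begin{equation}
|F|\le\max\left\{17,\;\frac{21}{20}\left[b\,k(p)+\frac{12}{5}+
\sqrt{\frac23\Big(\frac{m_{\max}}{n'}+p\Big)+\frac{2}{n'^2}+4}\,\right]\right\}.
\label{strong}
\end{equation}
The parameters $s$ and $t$ have dropped out, and the bound stays finite even
as $p\to0$.

We now impose (\ref{zero}) and insert the data, which imply
\begin{equation}
b\ge11.26,\qquad\mb\ge17,\qquad m_{\max}\le4\mb,\qquad
p\ge1.27\;\;\mbox{if}\;\;s<1 .
\label{data}
\end{equation}
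To verify these for normal ordering, we briefly use meV units. The first
follows from $m_\beta^2=m_1^2+77.74$. The inequalities
$m_i\le(m_i^2+d_i^2)/2d_i$ with $d_i=(6,10,50)$ give
$m_{ee}\le5.78+0.072\,m_1^2$, so that $\mb\ge13.4$, which proves the second.
The third follows from $m_{\max}^2=m_{\min}^2+50^2$ and $m_{\min}\le\mb$. For
the last, $\Mnu-a_1a_1^T$ is singular, which gives the known bound
$s\ge m_{\min}$~\cite{fhy}. Weak washout thus requires $m_1<0.783$, while
$m_{ee}\ge1.525-0.675\,m_1$. For inverted ordering the same four statements
follow from $\mb\ge m_\beta>48$, and from $m_{ee}>18$ when $m_3<0.783$.

Returning to units of $m_*$, the left-hand side of (\ref{cond}) is below
$0.99$ if $p\ge1.6$. If $1.27\le p\le1.6$, then $\mb>79$ and it is below
$0.94$. This proves (\ref{main}) for weak washout. For strong washout we use
$n'\ge0.4$, $p\le\mb$ and $b\,k(p)\le6\mb/5b\le0.107\,\mb$. The second entry
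in (\ref{strong}) is then at most
\begin{equation}
\frac{21}{20}\left[0.107\,\mb+2.4+\sqrt{\frac{22\,\mb}{3}+16.5}\,\right].
\end{equation}
This is less than $16.91$ at $\mb=17$, and its ratio to $\mb$ decreases with
$\mb$. Hence (\ref{main}) holds for all $s$ and $t$.

It remains to treat the case $m_{\min}=0$. Let $U_{\alpha0}$ denote the
column of $U$ belonging to the massless state. The matrix $A=(a_{i\alpha})$
is singular, because $A^TA=\Mnu$, and its null vector must be that of $\Mnu$.
Thus (\ref{zero}) implies $a_{3\mu}U_{\mu0}+a_{3\tau}U_{\tau0}=0$. For
inverted ordering this gives $n\ge\sqrt{0.4}$, and for normal ordering
\begin{equation}
n=\frac{\min(|U_{\mu1}|,|U_{\tau1}|)}{\sqrt{1-|U_{e1}|^2}}\ge
\frac{\sqrt{0.4}\,\sin\theta_{12}-\sqrt{0.6}\,\cos\theta_{12}\sin\theta_{13}}
{\sqrt{1-|U_{e1}|^2}}>0.45 .
\end{equation}
To show that (\ref{main}) cannot be improved, take $0<\xi<1$ and
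choose\footnote{At $\xi=0$ this is a two-singlet model with one texture zero,
of the type analysed in~\cite{ir}. Whether a nearly decoupled $N_1$,
degenerate with $N_2$, could lower the scale of leptogenesis was raised as an
open question in~\cite{ceprt}.}
\begin{equation}
a_2=\frac{r}{\sqrt{(1\pm i\xi)\,r_e}},\qquad
a_1=\sqrt\xi\,e^{\pm i\pi/4}a_2,\qquad
a_3a_3^T=\Mnu-\frac{rr^T}{r_e}.
\label{opt}
\end{equation}
The last matrix is symmetric, has a vanishing electron column, and has rank
one because $\Mnu$ has rank two. Therefore $a_3$ exists, and (\ref{seesaw})
and (\ref{zero}) hold exactly. For these couplings
\begin{equation}
t=\frac{\mb}{\sqrt{1+\xi^2}},\qquad s=\xi t,\qquad
F=\pm\sum_\alpha|a_{2\alpha}|^2(\kappa_{1\alpha}+\xi\kappa_{2\alpha}).
\end{equation}
With thermal initial abundances, $D\le z$ implies
${\cal N}_1\ge e^{-sz^2/2}$. Then (\ref{avg}) gives
$\kappa_{1\alpha}\ge1-s\langle z^2/2\rangle$, where
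\begin{equation}
\langle z^2/2\rangle=\int_0^\infty dz\,z\,\big(1-e^{-K_\alpha w}\big)
\le50+K_\alpha\int_{10}^\infty dz\,z\,w\le50+0.11\,K_\alpha .
\label{z2}
\end{equation}
In the last step we used
$z^3{\cal K}_1(z)/4\le4.67\times10^{-3}\,e^{-0.7(z-10)}$ for $z\ge10$, which
holds because $e^z{\cal K}_1(z)$ is decreasing. It follows that
$F\to\pm m_\beta^2/m_{ee}$ as $\xi\to0$, which completes the
derivation\footnote{For $\sin\beta\simeq1$ one has $K_\alpha\lesssim170$, and
(\ref{z2}) shows that $s=10^{-3}$ already gives 93\% of the limit.
Like~\cite{ery}, we omit the singlet contribution to the energy density. For
such late decays we estimate that it would dilute $Y_B$ by some tens of
percent.}.

The hypothesis (\ref{zero}) cannot simply be dropped. Applying the same
construction to a general decomposition of $\Mnu$ into two rank-one terms
gives $|F|\to\mt_2$, which can be made arbitrarily large.

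Combining (\ref{main}) with (\ref{YB}), and restoring units, successful
leptogenesis requires
\begin{equation}
\delta\;\le\;\frac{2.1\times10^{-3}}{\sin^2\beta}
\left(\frac{M}{10^8\GeV}\right)
\left(\frac{m_\beta^2/m_{ee}}{1\meV}\right).
\label{delta}
\end{equation}
For $m_{\min}=0$ and thermal initial abundances this is the boundary of the
allowed region, up to corrections of relative order $\delta$. For smaller
initial abundances or heavier light neutrinos it remains a necessary
condition, though we do not claim that it can then be reached.

\begin{table}[t]
\centering\small
\begin{tabular}{lcccc}
\hline
 & $m_{ee}$ & $\sup|F|\,m_*$ & $\inf\,M/\delta$ & $\sup\delta$ at\\
 & (meV) & (meV) & ($10^9$ GeV) & $M=10^7$ GeV\\
\hline
Texture of~\cite{ery} ($\theta_{13}=0$) & 2.7 & 8.7 & 5.4 & 0.18\%\\
$Y_{3e}=0$, normal & 3.7--1.5 & 21--51 & 2.3--0.92 & 0.44--1.1\%\\
$Y_{3e}=0$, inverted & 48--18 & 49--132 & 0.95--0.36 & 1.0--2.8\%\\
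\hline
\end{tabular}
\caption{\it Optimal values for $m_{\min}=0$, $\sin\beta\simeq1$ and thermal
initial abundances. The ranges correspond to varying the phase in $m_{ee}$.}
\label{tab}
\end{table}

Table~\ref{tab} compares this boundary with the one for the texture
of~\cite{ery}, which our inequalities also determine. In that texture with
$m_1=0$, the vectors $a_1$ and $a_2$ are parallel and $P$ has norm
$m_2\ge11$ in units of $m_*$. For $s<1$, inserting $t\le m_2+s$ into
(\ref{weak}) gives $|F|\le m_2$. For $s\ge1$, parallelism gives
$|F|\le\sum_\alpha K_\alpha k_\alpha\le18/5$. The value $m_2$ is approached
by (\ref{opt}) with $\theta_{13}=0$, and is therefore the
supremum\footnote{With the inputs of~\cite{ery}, namely
$\Delta m^2_{21}=5\times10^{-5}$~eV$^2$, $Y_B\ge3\times10^{-11}$ and a
sphaleron factor $8/15$, this corresponds to $\delta\lesssim0.07$ at
$M=10^8$~GeV, consistent with the few percent reported there.}. Relaxing the
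texture to (\ref{zero}) and using the measured $\theta_{13}$ thus raises the
maximal asymmetry by a factor $2.4$--$5.9$ for normal ordering and
$5.7$--$15$ for inverted ordering. No large cancellations are involved, since
all the $\mt_i$ in (\ref{opt}) are below $3m_{\max}$.

Read in the other direction, (\ref{delta}) constrains $\beta\beta_{0\nu}$
decay\footnote{A dependence of the allowed range of $m_{ee}$ on the splitting
was found numerically in~\cite{ay}, for resonant leptogenesis with two
TeV-scale singlets.}. For a normal hierarchy with $m_1=0$, the non-zero
$\theta_{13}$ spreads the prediction $m_{ee}=m_2\sin^2\theta_{12}$
of~\cite{ery} over an interval. Leptogenesis narrows this interval to
\begin{equation}
1.5\meV\;\lesssim\;m_{ee}\;\lesssim\;\min\left\{3.7\meV,\;
\frac{0.165\meV}{\delta\,\sin^2\beta}\,\frac{M}{10^8\GeV}\right\}.
\end{equation}
The second entry is the stronger one when
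$M/\delta\lesssim2.3\times10^9$~GeV. The mildest degeneracy therefore
requires destructive interference in $m_{ee}$.

The LFV pattern of~\cite{ery} survives at the optimum. Evaluating the
$(e\mu)$ and $(e\tau)$ principal minors of $\Mnu$ with (\ref{opt}), we find
for normal ordering
\begin{equation}
|a_{3\mu}a_{3\tau}|=\frac{m_2m_3\,|U_{\mu1}U_{\tau1}|}{m_{ee}}
\simeq(15\mbox{--}46)\meV ,
\end{equation}
to be compared with $m_3/2=25$~meV in the original texture. For the same
$M_3$ and soft masses, $Br(\tau\to\mu\gamma)$ is thus $0.4$--$3.4$ times its
value there. It grows as $1/m_{ee}^2$, together with the square of the
maximal splitting, although its absolute size still depends on the unknown
sparticle spectrum. Only the light pair contributes to $H_{e\mu}$, and for
$\xi\to0$ its contribution is at most $Mm_\beta\ln(M_{GUT}/M)/v_u^2$. For
$M=10^8$~GeV, $M_3=10^{14}$~GeV and $M_{GUT}=2\times10^{16}$~GeV, this gives
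$Br(\mu\to e\gamma)/Br(\tau\to\mu\gamma)<3\times10^{-11}$.

If $\eta\equiv|a_{3e}|/|a_3|$ is small but not zero, the inequalities
(\ref{kin}), (\ref{weak}) and (\ref{strong}) are unchanged, and $|F|\le b^2/p$
whenever $n\ge0.45$ and (\ref{data}) hold. The link to the observables
becomes $|b-m_\beta|\le\eta\,\mt_3$ and $|p-m_{ee}|\le\eta^2\mt_3$. For
$\eta=5\times10^{-3}$ and $\mt_3\le0.1$~eV, $b^2/p$ changes by at most about
12\%. The link is lost only if $\mt_3\gtrsim m_\beta/\eta\gtrsim2$~eV, which
would require cancellations in (\ref{seesaw}) at the level of a few percent.

In conclusion, the single zero that allows $\tau\to\mu\gamma$ without
$\mu\to e\gamma$ also limits partially degenerate leptogenesis. In the
three-flavour Boltzmann description, and with comparable $\mu$ and $\tau$
couplings of $N_3$, the asymmetry is bounded by a known multiple of
$(M/\delta)\,m_\beta^2/m_{ee}$, with no restriction on fine-tuning. For a
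massless lightest neutrino and thermal initial abundances the bound is
optimal. The couplings that approach it reproduce the measured mixing angles,
retain the flavour signature of the original scenario, and need a degeneracy
that is milder by a factor of up to 6 for normal ordering and 15 for inverted
ordering.

\end{document}
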